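\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathcal W}
\newcommand{\tWW}{\widetilde{\mathcal W}}
\newcommand{\MM}{\mathcal M}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\pp}{\mathsf p}
\newcommand{\sh}{\mathsf s}
\newcommand{\lo}{\mathsf l}
\newcommand{\bv}{\mathbf v}
\newcommand{\mo}{\mathbf m}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\git}{/\!\!/}
\numberwithin{equation}{section}
\begin{document}

\title{Comparison of quiver varieties and loop Grassmannians in all types}
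\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which slices in the loop Grassmannian of a reductive group are
Nakajima quiver varieties. The slice attached to $\mu\le\la$ is one exactly when
the support of $\la-\mu$ is simply laced and $\la-\mu$ has coefficient one at
its trivalent vertices. In types $D$ and $E$ the quiver is a necklace of three
type $A$ quivers, and the isomorphism extends to Beilinson--Drinfeld deformations
and their resolutions. If smooth factors are ignored, one more slice appears:
O'Grady's singularity. As an application, certain tensor product multiplicities
in types $D$ and $E$ are root multiplicities of Kac--Moody algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mirkovi\'c and Vybornov \cite{MV} showed that in type $A$ three classes of
varieties coincide: Nakajima's quiver varieties, slices to nilpotent orbits in
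$\gl_N$, and slices in loop Grassmannians. Their identification includes
resolutions and deformations, and they observe that it cannot hold as it stands
in other types.

We find its exact range. For an arbitrary reductive group, and allowing
arbitrary quivers, we decide which slices in the loop Grassmannian are quiver
varieties. Besides type $A$ there are infinite families in each of the types $D$
and $E$. For these we prove the isomorphism with resolutions and deformations.

\subsubsection{Type $A$}
The passage from quivers to nilpotent orbits was conjectured by Nakajima and
proved by Maffei \cite{Ma}. The isomorphism of \cite{MV} was later simplified by
Cautis and Kamnitzer \cite{CK}, quantized by Webster, Weekes and Yacobi
\cite{WWY}, and extended to affine type $A$ and to generalized slices by
Nakajima and Takayama \cite{NT}. All of this concerns diagrams without branching.

\subsubsection{Gluing}
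Physicists obtain mirror pairs of non-linear quivers by gluing linear ones along
$U(1)$ nodes. Examples, including $D$- and $E$-shaped ones, are proposed in
\cite{DHKM,De,JOSZ} and tested on partition functions and Hilbert series. The
idea behind our construction is theirs. For abelian gauge groups it is duality
of planar graphs, a known case of Gale duality for hypertoric varieties. We
carry it out with the Coulomb branches of Braverman, Finkelberg and Nakajima
\cite{BFN1,BFN2}.

\subsubsection{Obstructions}
The slices that have a symplectic resolution are determined in \cite{KWWY}, and
the quiver varieties that have one in \cite{BS}. We apply these criteria to all
closures of symplectic leaves. That one bad degeneration can rule out a quiver
description is a familiar expectation. Compare the conjecture in \cite{Zh}, and
the work of Bellamy and Schedler on minimal degenerations announced in
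\cite{LSh}. We use neither.

\subsection{The Classification Theorem}
Let $G$ be a connected reductive group over $\C$ with loop Grassmannian $\GG$.
For dominant coweights $\mu\le\la$ let
$$W^\la_\mu=\overline{\GG^\la}\cap L^{<0}G\cdot z^\mu,\qquad
\la-\mu=\sum_i k_i\al_i,$$
where the $\al_i$ are the simple coroots. The \emph{support} is the subdiagram
$\{i: k_i>0\}$ of the Dynkin diagram. A connected component $\Gamma$ of the
support is called
\begin{itemize}
\item \emph{admissible} if it has type $A$, or has type $D$ or $E$ and $k_o=1$
at its trivalent vertex $o$;
\item \emph{exceptional} if it has type $B_2$, and on $\Gamma$ the coweight $\mu$
vanishes and $\la$ is the highest coroot.
\end{itemize}
Two singularities are \emph{equivalent} if their completed local rings become
isomorphic after adjoining power series variables. A quiver variety may have any
quiver, dimension vector, moment map value and stability parameter.

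\subsubsection{\bf Theorem}\label{class}
{\it
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $W^\la_\mu$ is isomorphic to a quiver variety;
\item $W^\nu_\mu$ has a symplectic resolution for every dominant $\nu$ with
$\mu\le\nu\le\la$;
\item every component of the support is admissible.
\end{enumerate}
\item The singularity of $\overline{\GG^\la}$ at $z^\mu$ is equivalent to a
singularity of a quiver variety if and only if every component of the support is
admissible or exceptional.
\item It is equivalent to a singularity of a framed quiver variety of finite
Dynkin type if and only if every component has type $A$. The same holds for
singularities of nilpotent orbit closures in the algebras $\gl_N$.
\end{enumerate}}

\subsection{The Isomorphism Theorem}
To an admissible component we attach in Section \ref{form} an explicit quiver
$\sQ$, a dimension vector $\bv$ and a linear map $b\mapsto c(b)$. Theorem
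\ref{iso} gives, for a suitable $\theta$ and all $b$, a commutative diagram
$$\begin{CD}
\fM^{c(b)}_\theta(\bv)@>{\simeq}>>\tWW_b\\
@VVV @VVV\\
\fM^{c(b)}_0(\bv)@>{\simeq}>>\WW_b .
\end{CD}$$
Here $\WW_b$ is the Beilinson--Drinfeld deformation of $W^\la_\mu=\WW_0$ and
$\tWW_b$ is its convolution resolution. In type $A$ this is the comparison of
quiver varieties and Grassmannians in \cite{MV}. By Theorem \ref{class}(3) the
other cases are not type $A$ slices in disguise.

As in \cite{MV}, the isomorphisms are of algebraic varieties; we do not compare
Poisson brackets. In types $D$ and $E$ we prove that $\theta$ exists but give no
formula for it.

\subsubsection*{Example}
Take $D_4$ with trivalent vertex $2$. For $\la=\om_1+\om_3+\om_4$ and $\mu=\om_2$
the quiver is a triangle with doubled sides, and $\bv=(1,1,1)$. For
$\la=3(\om_1+\om_3+\om_4)$ and $\mu=4\om_2$ it is a hexagon with dimensions
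$1,2,1,2,1,2$ and sides alternately double and single, with a further vertex of
dimension $1$ attached to each vertex of dimension $2$. On the other hand,
$W^{2\om_1}_0$ has a symplectic resolution but is not a quiver variety.

\subsubsection{Organization of the paper}
Sections \ref{quiv} and \ref{grass} collect what we need on the two sides.
Section \ref{form} builds the quivers and states the Isomorphism Theorem.
Section \ref{mainl} treats type $A$ by a closed formula, and Section \ref{pfiso}
deduces the general case. The Classification Theorem is proved in Section
\ref{pfclass}. Section \ref{appl} contains the application.

\subsubsection{Glossary of notation}
Our $\la$ is the larger coweight, so $\la$ and $\mu$ are interchanged relative to
\cite{MV}. Simple roots are $\check\al_i$, fundamental coweights are $\om_i$, and
$\nu_i=\langle\nu,\check\al_i\rangle$. We put $w_i=\la_i$ and write $[\mu,\la]$
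for the interval of dominant coweights. In a simply laced root system all coroots
count as short. A \emph{cone} is an irreducible affine variety with a
$\Gm$-action contracting it to a point, its \emph{origin}. Symplectic resolutions
are projective. Note that $X$ has one if and only if $X\times\A^r$ does: restrict
to a general fibre over $\A^r$.

\section{Quiver varieties}\label{quiv}

\subsection{Representations of quivers}
Let $\sQ$ be a finite quiver, possibly with loops. A representation of its double
has maps $x_h,\bar x_h$ along and against each arrow $h:h'\to h''$. The moment map
is $\mo_i=\sum_{h''=i}x_h\bar x_h-\sum_{h'=i}\bar x_hx_h$. For $c,\theta$
orthogonal to the dimension vector $\bv$ put
$$\fM^c_\theta(\bv)=\mo^{-1}(c)\git_\theta\,{\textstyle\prod_i} GL(\bv_i),
\qquad \fM(\bv)=\fM^0_0(\bv),$$
with the reduced structure. A framing $d$ is encoded by a vertex $\infty$ of
dimension $1$ with $d_i$ arrows to $i$. We identify vertices with coordinate
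vectors, write $(\ ,\ )$ for the Cartan form, and put
$\pp(\be)=1-\frac12(\be,\be)$.

Let $\Sigma$ consist of the $\be\ne0$ such that $\pp(\be)>\sum\pp(\be_i)$ for every
decomposition of $\be$ into two or more nonzero dimension vectors. An element of
$\Sigma$ is \emph{imaginary} if $\pp(\be)>0$. The other elements are the vertices
without loops. We use the following results.

\smallskip\noindent
(Q1) \cite[Theorems 1.1, 1.2, 5.6]{CB1}. $\Sigma$ is the set of dimensions of
simple representations in $\mo^{-1}(0)$. For $\be\in\Sigma$ the schemes
$\mo^{-1}(c)$, $c\cdot\be=0$, form a flat family of reduced irreducible complete
intersections. Their general points are simple, and $\dim\fM(\be)=2\pp(\be)$.

\smallskip\noindent
(Q2) \cite[Theorem 8.1]{CB1}. Let $\be$ have connected support and a coordinate
equal to $1$, and let $(\be,e)\le0$ for all vertices $e$. Then $\be\in\Sigma$,
except possibly when the removal of one arrow cuts the support in two and one of
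the following holds: $\be$ is $1$ at both ends of the arrow; or one piece is
extended Dynkin and $\be$ is there a proper multiple of the minimal imaginary
root.

\smallskip\noindent
(Q3) \cite{CB2}, \cite[Theorems 1.2, 1.9, 3.3]{BS}. $\fM^0_\theta(\bv)$ and
$\fM^c_0(\bv)$ are normal and have symplectic singularities. A point is a sum
$\bigoplus R_i^{n_i}$ of distinct stable representations, of dimensions $\be_i$.
The symplectic leaves are the loci of fixed \emph{type}
$\tau=(n_1,\be_1;\dots;n_r,\be_r)$. The completed local ring at a point of type
$\tau$ is that of $\fM(n_1,\dots,n_r)$ at the origin for the \emph{local quiver},
which has $\pp(\be_i)$ loops at $i$ and $-(\be_i,\be_j)$ arrows between $i$ and
$j$. This last statement is the symplectic slice theorem, and holds for all
$c,\theta$.

\smallskip\noindent
(Q4) \cite[Theorems 1.5, 1.10]{BS}. For $\be\in\Sigma$, the variety $\fM(\be)$ has
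a symplectic resolution if and only if $\be$ is indivisible or $\be=2\be'$ with
$\pp(\be')=2$. If $e$ is a vertex with at least three loops, $\fM(2e)$ is locally
factorial and terminal.

\subsection{Leaves and cones}
Subtracting traces from the loops gives $\fM(\bv)=\fN(\bv)\times\A^{2g}$, where $g$
is the number of loops in the support of $\bv$. The origin of the cone $\fN(\bv)$
is a leaf. In a type, a final ``$\dots$'' means that the rest of $\bv$ is filled
by one term $(n_e,e)$ for each vertex $e$ at which something remains.

Let $\mathfrak S_\tau$ permute the equal terms of $\tau$. Direct sum defines a map
\begin{equation}\label{sum}
\sigma_\tau:\ \Big(\prod_i\fM(\be_i)\Big)\big/\mathfrak S_\tau\longrightarrow
\overline{\fM(\bv)_\tau}
\end{equation}
onto the closure of the leaf of type $\tau$ (cf.\ \cite{BMS}). It is finite,
since it is graded and only the origin goes to the origin. It is birational by
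the Jordan--H\"older theorem. So \emph{$\sigma_\tau$ is an isomorphism whenever
the leaf closure is normal.}

The leaves of a variety with symplectic singularities are the components of the
strata cut out by its iterated singular loci \cite{Ka}. Hence any isomorphism of
varieties respects them.

\subsubsection{Lemma}\label{cone}
{\it Let $X,Y$ be cones with symplectic singularities whose origins are leaves.
If the singularities at the origins are equivalent, then $X\cong Y$.}

\begin{proof}
An isomorphism $\hat X\times\hat\A^r\cong\hat Y\times\hat\A^{r'}$ of completions
matches the last iterated singular loci, which are $0\times\hat\A^r$ and
$0\times\hat\A^{r'}$. So $r=r'$, and the induced map $\hat X\to\hat Y$ is bijective
on tangent spaces. It is thus a closed embedding into an integral scheme of the
same dimension, hence an isomorphism.

The automorphism group of the completed local ring is an extension of a linear
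algebraic group by a prounipotent one, so its maximal tori are conjugate. We may
therefore assume that the two contracting actions commute. Each then preserves
the finite-dimensional weight spaces of the other. So the two sums of weight
spaces, $\C[X]$ and $\C[Y]$, coincide.
\end{proof}

\subsection{Families}\label{fam}
Suppose that $\sQ$ has no loops, that $\bv\in\Sigma$ has a coordinate $1$, and that
$b\mapsto c(b)$ is a linear surjection $\A^n\to\bv^\perp$. Let $Z$ be the scheme of
pairs $(b,x)$ with $\mo(x)=c(b)$. Let $\MM_\theta$ be its GIT quotient and
$\MM=\MM_0$. By (Q1) and (Q3), $Z$ is a complete intersection, and $\MM$ is flat
over $\A^n$ with normal fibres, hence normal.

\subsubsection{Lemma}\label{small}
{\it Let $Y$ be smooth and let $Y\to\MM$ be a projective birational map that
contracts no divisor. Then $Y\cong\MM_\theta$ over $\MM$ for some generic $\theta$.}

\smallskip
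This is a version for families of a theorem of \cite{BCS}.

\begin{proof}
Let $U\subset\MM$ be the locus of simple representations. It is smooth, and each
character $\theta$ gives a line bundle $L_\theta$ on it. For general $b$ all
representations are simple, as $\bv$ is indivisible, and for every $b$ a general
one is. So the non-simple loci in $\MM$ and in $Z$ have codimension at least two.
Since no divisor is contracted, $Y\to\MM$ is an isomorphism over $U$, and
$Y\setminus U$ has codimension at least two.

We claim that every line bundle $L$ on $U$ has a power of the form $L_\theta$.
Extend $L$ to $X=\MM_{\theta'}$ with $\theta'$ generic. The variety $X$ is smooth
with trivial canonical bundle. By Kirwan surjectivity \cite[Theorem 1.2]{MN},
$H^2$ of its fibre at $b=0$ is spanned by classes of characters. So, after
replacing $L$ by a power, some $L\otimes L_\theta^{-1}$ has degree zero on all
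complete curves in that fibre. The contracting action degenerates every complete
curve of $X$ into that fibre, so the degree is zero on all of them. By the
relative base point free theorem \cite[Theorem 3.24]{KM}, a power of
$L\otimes L_\theta^{-1}$ comes from $\MM$. A normal cone has trivial Picard group,
and the claim follows.

So some ample bundle $L$ on $Y$ restricts to $L_\theta$. All the bundles $L_\theta$
extend to $Y$ and ampleness is an open condition, so we may take $\theta$ generic.
Since $Z$ is Cohen--Macaulay,
$H^0(Y,L^r)=H^0(U,L_\theta^r)=\C[Z]^{r\theta}$ for all $r\ge0$. Now take Proj.
\end{proof}

\section{Beilinson--Drinfeld Grassmannians}\label{grass}

\subsection{Slices}
We recall standard facts; see \cite[\S2]{KWWY}, \cite{MOV} and \cite{St}.

\smallskip\noindent
(W1) $W^\la_\mu$ is a normal cone of dimension $2\sum k_i$ with symplectic
singularities. Its leaves are indexed by $\nu\in[\mu,\la]$. The leaf $\nu$ has
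closure $W^\nu_\mu$, and the singularity along it is equivalent to $W^\la_\nu$.
The surface $W^{\mu+\al_i}_\mu$ is Kleinian of type $A_{\mu_i+1}$.

\smallskip\noindent
(W2) $W^\la_\mu$ is the product, over the components $\Gamma$ of the support, of
the corresponding slices for the adjoint groups of type $\Gamma$. The maximal
torus $T$ acts on each factor through the adjoint torus, and a regular
cocharacter of that torus fixes only the origin.

\smallskip\noindent
(W3) The coefficientwise minimum of $\nu-\mu$ and $\nu'-\mu$, added to $\mu$, is
dominant. So if $W^\nu_\mu$ and $W^{\nu'}_\mu$ meet only at the origin, then
$\nu-\mu$ and $\nu'-\mu$ have disjoint supports.

\subsection{Deformations and convolution spaces}\label{BD}
Let $G$ be adjoint and $\la=\om_{a_1}+\dots+\om_{a_n}$. For $b\in\A^n$ consider
chains of Hecke modifications of the trivial bundle, of types $\le\om_{a_i}$ at
the points $b_i$, performed in some fixed order. The end of a chain is a point of
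$G((z^{-1}))/G[z]$. Let $\tWW_b$ consist of the chains that end in the orbit of
$z^\mu$ under the first congruence subgroup of $G[[z^{-1}]]$. Let $\WW_b$ be its
image, so that $\WW_0=W^\la_\mu$.

These form families $\pi:\tWW\to\WW$ over $\A^n$ \cite[\S2]{BFN2}. Both are normal
and flat over $\A^n$ with reduced irreducible fibres, and loop rotation contracts
them into the fibre at $0$. The map $\pi$ is projective, birational on each fibre,
and an isomorphism where the $b_i$ are distinct. In particular it contracts no
divisor. Let $V_\nu$ be the irreducible representation of the dual group $\check G$
with highest weight $\nu$.

\smallskip\noindent
(W4) \cite[Theorems 2.7, 2.9]{KWWY}. The map $\tWW_0\to W^\la_\mu$ is crepant. The
slice has a symplectic resolution if and only if $\tWW_0$ is smooth. This fails
if and only if $\mu$ is a sum of weights, one from each $V_{\om_{a_i}}$, not all of
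them extremal.

\subsubsection{Lemma}\label{short}
{\it Let $\ga$ be a short positive coroot, with root $\check\ga$.

{\rm(a)} If $\ga\le\la-\mu$, there is a short coroot $\ga'$ such that
$\ga\le\ga'\le\la-\mu$ and $\mu+\ga'$ is dominant.

{\rm(b)} Suppose that $\nu=\mu+\ga$ is dominant, and that $\ga$ has a coefficient
$\ge2$ or a multiple bond in its support. Then $W^\nu_\mu$ has no symplectic
resolution.}

\begin{proof}
(a) Take $\ga'$ maximal among the short coroots between $\ga$ and $\la-\mu$.
Suppose that $(\mu+\ga')_i<0$. Since $\ga'$ is short, $\ga'_i=-1$, so
$\ga'+\al_i=s_i\ga'$ is a short coroot. Also $\la-\mu-\ga'$ pairs positively with
$\check\al_i$, so it contains $\al_i$. This contradicts maximality.

(b) The coefficient of $\check\al_j$ in $\check\ga$ is that of $\al_j$ in $\ga$
multiplied by $|\al_j|^2/|\ga|^2$. So $\check\ga$ has a coefficient $\ge2$. The sum
$\check\sigma$ of the simple roots in its support is then a root different from
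$\check\ga$. Since $\ga$ is short, $\langle\ga,\check\sigma\rangle\le1$. Hence
$$\langle\nu,\check\ga-\check\sigma\rangle\ge
\langle\ga,\check\ga-\check\sigma\rangle\ge1.$$
So there is $j$ with $\nu_j\ge1$ and $\langle\om_j,\check\ga\rangle\ge2$. Then
$\om_j-\ga$ lies strictly between $\om_j$ and $s_\ga\om_j$, so it is a non-extremal
weight of $V_{\om_j}$. Apply (W4) to $\mu=(\om_j-\ga)+(\nu-\om_j)$.
\end{proof}

\subsection{Coulomb branches}\label{coul}
Let $\Gamma$ be simply laced and $k,w\in\mathbb N^\Gamma$. Let $A(k,w)$ be the
algebra of functions on the Coulomb branch of the quiver gauge theory $(k,w)$,
deformed by the flavour torus \cite{BFN1}. It is free over the functions on
$\prod_i\A^{(k_i)}\times\A^n$, where $n=\sum w_i$. It is graded by
$\pi_1(\prod GL(k_i))=\Z^\Gamma$.

\smallskip\noindent
(C1) \cite[Theorem 3.20, Remark 3.12]{BFN2}. For our $\la,\mu$ one has
$A(k,w)\cong\C[\WW]$ over $\A^n$. The grading is by $T$-weights, and the map to
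$\prod\A^{(k_i)}$ is the factorization map. (The slice in \cite{BFN2} is that of
$-w_0\la,-w_0\mu$. An automorphism of $G$ identifies it with ours.)

\smallskip
Suppose $k_o=1$. We then keep only the $\Z$-grading at $o$, and write $t$ for the
coordinate on $\A^{(k_o)}$. For $\Z$-graded $\C[t]$-algebras with $\deg t=0$ put
$$A'*A''=\bigoplus_{r\in\Z}A'_r\otimes_{\C[t]}A''_r .$$
Let $E=\C[\xi,\eta]$, with $\xi,\eta$ of degrees $\pm1$ and $t=-\xi\eta$.

\smallskip\noindent
(C2) Glue two data $(k',w')$ and $(k'',w'')$ with $k'_o=k''_o=1$ by identifying the
vertices $o$ and adding the numbers $w_o$. The resulting algebra is
$A(k',w')*A(k'',w'')$. The algebra of one vertex with $k=w=1$, at $b=0$, is $E$.

\smallskip
Indeed, the glued gauge group is the kernel of a character of the product of the
two gauge groups, and the representation is the direct sum. Coulomb branches
multiply under products, and passing to the kernel is Hamiltonian reduction by
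the dual $\Gm$ \cite[\S3(vii), Proposition 3.18]{BFN1}. The reduction takes the
part where the two degrees agree and imposes $t'=t''$. The last claim is
\cite[Theorem 4.1]{BFN1}.

\subsubsection{Lemma}\label{cancel}
{\it Let $A,B$ be graded $\C[t,b]$-algebras, with $A$ free of $t$-torsion. If
$A*E\cong B*E$ as graded $\C[t,b]$-algebras, then $A\cong B$ as such.}

\begin{proof}
Each $E_r$ is free over $\C[t]$ on one element $\epsilon_r$, and
$\epsilon_r\epsilon_{r'}=\pm t^N\epsilon_{r+r'}$ for some $N$. So the given
isomorphism has the form $y\otimes\epsilon_r\mapsto\phi(y)\otimes\epsilon_r$, where
$\phi:A\to B$ is an isomorphism of graded modules. For homogeneous $y,y'$ we get
$t^N(\phi(yy')-\phi(y)\phi(y'))=0$. Since $B\cong A$ has no $t$-torsion, $\phi$ is
multiplicative.
\end{proof}

\subsection{Lattices for $GL_m$}\label{latt}
Lift $\om_a$ to $(1^a,0^{m-a})$, and suppose that $\mu$ lifts to a partition
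$(u_1,\dots,u_m)$ with positive parts. Grade $D=\C^m$ by putting the $r$-th basis
vector in degree $u_r$. Let $\mathcal S$ consist of the
$M\in\operatorname{End}(D)[z]$ such that the block $D_{j'}\to D_j$ of
$M-\bigoplus_j z^j$ has degree less than $\min(j,j')$.

The map $M\mapsto M\cdot D[z]$ identifies $\mathcal S$ with the sublattices of
$D[z]$ in the congruence orbit of $z^\mu$. The matrices of $z$ on $\Coker M$ form
the normal slice of \cite{MV}; see \cite[\S3.3]{CK}. For one order of
modifications, $\tWW_b$ consists of the pairs $(M,F)$, where $M\in\mathcal S$ and
\begin{equation}\label{flag}
0=F_0\subset\dots\subset F_n=\Coker M,\quad \dim F_i/F_{i-1}=a_i,\quad
(z-b_i)F_i\subset F_{i-1}.
\end{equation}
The torus acts by conjugation. The $r$-th component of the factorization map is
the divisor of the lower right minor of size $m-r$, after removal of its forced
factor $\prod_i(z-b_i)^{\max(a_i-r,0)}$.

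Suppose $k_1=1$, so that $u_1=n-1$. The minor of size $m-1$ is then
$(z-t)\prod(z-b_i)^{a_i-1}$, while $\det M=\prod(z-b_i)^{a_i}$. Their ratio is a
Schur complement, so
\begin{equation}\label{tform}
\frac{\prod_{i=1}^n(z-b_i)}{z-t}=M_{11}+O(z^{n-3}).
\end{equation}

\section{Formulation of the Isomorphism Theorem}\label{form}

By (W2) we may assume that $G$ is adjoint and that the support is the whole of
its connected diagram $\Gamma$. Let $\Gamma$ be admissible.

\subsection{Combinatorial data}
\subsubsection{Type $A$}\label{dataA}
Number the vertices of $\Gamma$ by $1,\dots,m-1$, and put $k_0=k_m=0$. The coweights
$\la,\mu$ lift to the partitions
$$\ell_r=w_r+\dots+w_{m-1},\qquad u_r=\ell_r-k_r+k_{r-1}\qquad(1\le r\le m).$$
Here $\ell_1=n$, $\ell_m=0$ and $1\le u_r\le n-1$. We order the summands of $\la$ so
that $a_1\ge\dots\ge a_n$; this is the partition dual to $\ell$.

The quiver $\sQ$ is the chain $1\to\dots\to n-1$ together with a vertex $\infty$ and
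one arrow $\infty\to u_r$ for each $r$. Put $v_\infty=1$ and
$$v_i=\sum_r\big(\min(u_r,i)-\min(\ell_r,i)\big),\qquad c_i=b_{i+1}-b_i,\qquad
c_\infty=-\sum_i v_ic_i .$$
These are the data of \cite{MV}.

\subsubsection{Types $D$ and $E$}\label{dataD}
Let $\Gamma_s$, $s\in\Z/3$, be the three paths from $o$ to the ends of $\Gamma$,
numbered so that $o$ is vertex $1$. Restrict $k$ and $w$ to them, but assign $w_o$
to only one of the three. Call the result $(k^s,w^s)$ and let $n_s=\sum_iw^s_i$.
Then $n_1+n_2+n_3=n$.

Now increase $w^s_o$ by one. Since $k_o=1$ and the neighbour of $o$ has $k\ge1$,
the corresponding $\mu$ is dominant. So \ref{dataA} gives a quiver $\sQ_s$ with
vertices $\infty_s,1,\dots,n_s$ and dimensions $v^s_i$. Here $u_1=n_s$ and
$v^s_{n_s}=1$. Delete the arrow $\infty_s\to u_1$ to get a quiver $\sQ^\circ_s$.

The \emph{necklace} $\sQ$ is the union of the three $\sQ_s^\circ$, with the vertex
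$n_s$ of $\sQ^\circ_s$ identified with $\infty_{s+1}$. It has $n$ vertices and an
evident dimension vector $\bv$. Write $b=(b^s_i)$ with $1\le i\le n_s$, ordered on
each path as in \ref{dataA}. Put $v^s_0=0$ and
\begin{equation}\label{cdef}
\begin{gathered}
c^s_i=b^s_{i+1}-b^s_i\quad(i<n_s),\qquad c^s_{n_s}=\kappa_{s+1}-b^s_{n_s},\\
\text{where}\quad\kappa_s=\sum_{i=1}^{n_s}(v^s_i-v^s_{i-1})\,b^s_i .
\end{gathered}
\end{equation}

In both cases $c(b)\cdot\bv=0$, and $c(b)=0$ only if all coordinates of $b$ are
equal. So $c$ maps $\A^n$ onto $\bv^\perp$.

\subsubsection{Lemma}\label{sigma}
{\it In both cases $\bv\in\Sigma$.}

\begin{proof}
In type $A$ we also have $v_i=\sum_r\max(\ell_r-i,0)-\sum_r\max(u_r-i,0)$. The two
formulas give
$$v_i\ge i\ \ (i\le u_m),\qquad v_i\ge k_r\ \ (u_{r+1}\le i\le u_r),\qquad
v_i\ge n-i\ \ (i\ge u_1).$$
So all coordinates of $\bv$ are positive. At a vertex $i$ of a chain,
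$(\bv,i)=a_{i+1}-a_i\le0$. The vertices $\infty$ and $\infty_s$ have dimension $1$ and
lie on a cycle, so the pairing is $\le0$ there too.

An arrow that lies on no cycle is an arrow $i\to i+1$ with $i<u_m$ or, in type $A$,
with $i\ge u_1$. One of its ends has dimension $\ge2$. Its removal leaves a path
and a piece containing a vertex of dimension $1$. Now apply (Q2).
\end{proof}

Thus \ref{fam} provides families $\MM_\theta\to\MM$ over $\A^n$.

\subsection{Isomorphism Theorem}\label{iso}
{\it Let $\Gamma$ be admissible. For each order of the Hecke modifications there
is a generic $\theta$ and a commutative diagram over $\A^n$
$$\begin{CD}
\MM_\theta@>{\simeq}>>\tWW\\
@VVV @VV{\pi}V\\
\MM@>{\simeq}>>\WW
\end{CD}$$
whose rows are isomorphisms of algebraic varieties.}

\section{Main Lemma}\label{mainl}

The isomorphism in this section is that of \cite{MV}. We reprove it because the
gluing needs a closed formula valid for all $b$.

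Let $D=D_1\oplus\dots\oplus D_n$ and $V_1,\dots,V_{n-1}$ be vector spaces, and let
$V_0=V_n=0$. Consider maps $x_i:V_i\to V_{i+1}$, $\bar x_i:V_{i+1}\to V_i$,
$p_i:D_i\to V_i$ and $q_i:V_i\to D_i$ such that
\begin{equation}\label{mom}
b_{i+1}+\bar x_ix_i=b_i+x_{i-1}\bar x_{i-1}+p_iq_i\qquad(1\le i<n).
\end{equation}
Define $P_h:D\to V_h$, $Q_h:V_h\to D$ and polynomials $f_h$ by
$$P_h=\sum_{j\ge h}\bar x_h\cdots\bar x_{j-1}p_j,\qquad
Q_h=\sum_{j\ge h}q_jx_{j-1}\cdots x_h,\qquad f_h=\prod_{i\le h}(z-b_i).$$
A solution is stable, that is, generated by the image of $p$, exactly when
$\operatorname{Im}x_{h-1}+\operatorname{Im}P_h=V_h$ for all $h$
\cite[Lemma 14]{Ma}. Put $a_i=\sum_{j\ge i}\dim D_j+\dim V_{i-1}-\dim V_i$. For the
data of \ref{dataA} these are the same $a_i$ as before.

\subsection{Lemma}\label{ML}
{\it The formula
\begin{equation}\label{M}
M=\bigoplus_jf_j\cdot\mathrm{id}_{D_j}-\sum_{h=1}^{n-1}f_{h-1}\,Q_hP_h
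\end{equation}
lifts to an isomorphism from the moduli space of stable solutions of \eqref{mom}
to the space of pairs $(M,F)$ with $M\in\mathcal S$ and $F$ as in \eqref{flag}.
The isomorphism is equivariant for $\prod GL(D_j)$ and algebraic in $b$.}

\begin{proof}
We use induction on $n$. For $n=1$ both sides are the point $M=z-b_1$.

Let $n>1$. Regard $V_1$ as an additional framing at vertex $2$, by means of $x_1$
and $\bar x_1$. The maps at the vertices $\ge2$ form data of the same kind, with
parameters $b_2,\dots,b_n$, with $V_1\oplus D_2$ in degree $1$ and with $D_j$ in
degree $j-1$. By induction, their stable solutions modulo $\prod_{i\ge2}GL(V_i)$
are the pairs $(M',F')$, where $F'$ is a flag in $\Coker M'$ of type
$(a_2,\dots,a_n)$. On $V_1\oplus D_{\ge2}$ formula \eqref{M} reads
$$M'=\begin{pmatrix}z-X&-P\\-Q&R\end{pmatrix},\qquad X=b_2+\bar x_1x_1,\quad
P_1=(p_1,P),\quad Q_1=\binom{q_1}{Q}.$$
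The degree conditions on $M'$ say that $X,P,Q$ are constant, and that $R$
satisfies the degree conditions for $D_{\ge2}$ with degrees lowered by one.

The equation \eqref{mom} at vertex $1$ is $X=b_1+p_1q_1$, and it determines $X$.
Stability at vertex $1$ says that $P_1$ is onto. So our moduli space is the space
of $(R,P_1,Q_1,F')$ with $P_1$ onto, modulo $GL(V_1)$. In these terms
$$M=(z-b_1)(1\oplus R)-Q_1P_1 .$$
Each element of $\mathcal S$ is uniquely $(z-b_1)(1\oplus R)+M(b_1)$. So the triples
$(R,P_1,Q_1)$ modulo $GL(V_1)$ correspond to the pairs $(M,K)$, where $K=\Ker P_1$ is
any subspace of $\Ker M(b_1)$ of dimension $a_1$. By the snake lemma,
$y\mapsto(z-b_1)^{-1}My$ identifies $\Ker M(b_1)$ with the kernel of $z-b_1$ on
$\Coker M$. So to give $K$ is to give the first step $F_1$ of a flag \eqref{flag}.

It remains to identify $\Coker M/F_1$ with $\Coker M'$. On $(V_1\oplus D)[z]$ consider
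$$N=\begin{pmatrix}z-b_1&-P_1\\-Q_1&1\oplus R\end{pmatrix}.$$
Eliminating the identity block on $D_1$ turns $N$ into $M'$, so $\Coker N=\Coker M'$.
Since $P_1$ is onto, $D[z]$ maps onto $\Coker N$. The kernel consists of the vectors
$(1\oplus R)y-Q_1y'$ with $(z-b_1)y'=P_1y$. These are the vectors $(z-b_1)^{-1}My$
with $y\in D[z]$ and $y(b_1)\in K$. Hence $\Coker N=\Coker M/F_1$.

Each step and its inverse make sense over any base scheme, with subbundles in
place of subspaces. So we have an isomorphism of varieties, also when $b$ varies.
\end{proof}

\section{Proof of the Isomorphism Theorem}\label{pfiso}

\subsection{The lower row in type $A$}\label{lowA}
By Lemma \ref{sigma}, the family of stable solutions is projective and birational
over the normal affine variety $\MM$. By Lemma \ref{ML} it is isomorphic to $\tWW$,
which is projective and birational over the normal affine variety $\WW$. Taking
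global functions gives $\MM\cong\WW$. This isomorphism is given by \eqref{M} and is
$T$-equivariant.

Suppose $k_1=1$. Let $\xi,\eta$ be the two scalars on the arrow $\infty\to u_1=n-1$.
By \eqref{M}, the coefficient of $z^{n-2}$ in $M_{11}$ is
$-(b_1+\dots+b_{n-1})-\xi\eta$. So \eqref{tform} gives
\begin{equation}\label{t}
t=b_n-\xi\eta .
\end{equation}
The cocharacter $\om_1$ of $T$ acts by scaling $\xi$ and $\eta$ with opposite weights.

\subsection{The lower row in types $D$ and $E$}
Consider the scheme of pairs consisting of $b^s$ and a representation of the double
of $\sQ^\circ_s$ with $\mo_i=c^s_i$ for $1\le i<n_s$. Let $B_s$ be its ring of
invariants under $\prod_{1\le i<n_s}GL(v^s_i)$. It is graded by the weight of the
group $\Gm$ at the vertex $n_s$. Scalars act trivially, so the group at $\infty_s$
acts with the opposite weight. Make $B_s$ a $\C[t]$-algebra by means of
$$t_s=b^s_{n_s}+\mo_{n_s}.$$
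The traces of the components of $\mo$ add up to zero, so
$\mo_{\infty_s}=\kappa_s-t_s$.

In the necklace, the moment map at the vertex $n_s=\infty_{s+1}$ is therefore
$t_s-b^s_{n_s}+\kappa_{s+1}-t_{s+1}$. By \eqref{cdef}, the equation at this vertex is
$t_s=t_{s+1}$. Invariance under the group at this vertex says that the degrees in
$B_s$ and $B_{s+1}$ agree. Hence
\begin{equation}\label{neck}
\C[\MM]=B_1*B_2*B_3 .
\end{equation}

Now put the deleted arrow back, and set the extra parameter $b^s_{n_s+1}$ equal to
$0$. The equation of $\sQ_s$ at $n_s$ is $t_s=-\xi\eta$. So the family of affine quiver
varieties of $\sQ_s$ has coordinate ring $B_s*E$, graded by the scaling of that
arrow.

Let $A_s=A(k^s,w^s)$. By (C1) and (C2), the corresponding family of type $A$ slices
has coordinate ring $A_s*E$. By \ref{lowA} and \eqref{t}, there is an isomorphism
$A_s*E\cong B_s*E$ that respects $t$, $b^s$ and the gradings. (The sign convention
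for the gradings is the same for all three $s$, so it plays no role.) Lemma
\ref{cancel} gives $A_s\cong B_s$. By (C1), (C2) and \eqref{neck},
$$\C[\WW]\cong A_1*A_2*A_3\cong B_1*B_2*B_3=\C[\MM]$$
as algebras over $\C[b]$.

\subsection{The upper row}
Since $\bv\in\Sigma$ is indivisible, $W^\la_\mu\cong\fM(\bv)$ has a symplectic
resolution by (Q4). So $\tWW_0$ is smooth by (W4). Flatness and the contracting
action show that $\tWW$ is smooth. The map $\tWW\to\WW\cong\MM$ contracts no divisor,
and Lemma \ref{small} finishes the proof. \qed

\section{Proof of the Classification Theorem}\label{pfclass}

\subsection{Admissibility and resolutions}\label{bc}
Condition (c) of Theorem \ref{class}(1) passes from $\la$ to every
$\nu\in[\mu,\la]$. So it implies (a) and (b), by (W2), Theorem \ref{iso} and (Q4).

Suppose that (c) fails. If the support has a multiple bond, let $\ga$ be the sum
of its two simple coroots. Otherwise some trivalent vertex has $k_o\ge2$, and we
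let $\ga$ be the highest coroot of the $D_4$ subdiagram around it. In both cases
$\ga$ is short and $\ga\le\la-\mu$. By Lemma \ref{short}, (b) fails. Thus (b) and (c)
are equivalent.

\subsection{The exceptional slice}\label{exc}
An exceptional component gives the slice $W^{(1,1)}_0$ for $Sp_4$. It consists of the
symplectic matrices $1+Xz^{-1}$, so it is $\{X\in\mathfrak{sp}_4:X^2=0\}$. This is
O'Grady's singularity, which is $\fN(2e)$ for a vertex $e$ with two loops
\cite{LS}, \cite[\S5]{BS}. Together with \ref{bc} this proves the ``if'' part of
Theorem \ref{class}(2).

Conversely, let the singularity be equivalent to one of a quiver variety. By (Q3)
and Lemma \ref{cone}, $W^\la_\mu\cong\fN(\bv)$ for some quiver and some $\bv$ of full
support. If $W^\la_\mu$ is itself a quiver variety, then (Q3) applied at its origin
gives $\dim\fM(\bv)=\dim W^\la_\mu$, so there are no loops. Parts (1) and (2) of the
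theorem therefore follow from the next statement.

\subsection{Proposition}\label{prop}
{\it Let $W^\la_\mu\cong\fN(\bv)$. Then every component of the support is admissible
or exceptional. If the quiver has no loops, every component is admissible.}

\begin{proof}
By (W1) all leaf closures in $\fM(\bv)$ are normal, so all the maps \eqref{sum} are
isomorphisms. Call a vertex $e$ \emph{heavy} if it has a loop and $\bv_e\ge2$. If $e$
has $g$ loops, write $R_y$, $y\in\A^{2g}$, for the one-dimensional representations
at $e$.

\smallskip\noindent
{\bf Step 1.} \emph{If $e$ is heavy, then $\bv_e=2$, and $e$ is the only $\be\in\Sigma$
with $\be\le\bv$ and $\be_e=1$.}

Suppose $\bv_e\ge3$, and take $\tau=(1,e;\bv_e-1,e;\dots)$. Invariant functions are
generated by traces along cycles. On $R_y\oplus R_{y'}^{\bv_e-1}$ the linear part of
such a trace depends only on $y+(\bv_e-1)y'$. So $\sigma_\tau$ is not an immersion at
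the origin, a contradiction.

Suppose $\be\ne e$ is as in the statement, and take $\tau=(1,\be;1,e;\dots)$. Let $O$
be the representation of dimension $\be-e$ with zero maps. Then $(R_y\oplus O,R_{y'})$
and $(R_{y'}\oplus O,R_y)$ have the same image under $\sigma_\tau$, again a
contradiction.

\smallskip\noindent
{\bf Step 2.} \emph{If $\be\in\Sigma$ is imaginary and $2\be\le\bv$, then $\be$ is a
vertex.}

Suppose not. By Step 1 the support of $\be$ has no loops. Put $Y=\fM(\be)$. In
$\fN(\bv)$ the leaf of type $(1,\be;1,\be;\dots)$ has closure $S^2Y$. It contains the
leaf closures $Y_1=\{y+0\}$ and $Y_2=\{2y\}$, of types $(1,\be;\dots)$ and
$(2,\be;\dots)$, which meet only at the origin. By (W3) and (W2), some one-parameter
subgroup of $T$ acts trivially on $Y_1$ and nontrivially on $Y_2$.

The map $Y\times Y\to S^2Y$ is the normalization of $S^2Y$ in an \'etale double cover
of the invariant open set $S^2Y\setminus Y_2$. So the square of our subgroup lifts to
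$Y\times Y$. Being connected, it fixes pointwise the preimage $Y\times0\cup0\times Y$
of $Y_1$. It therefore acts trivially on the tangent space at the origin, and so on
$Y\times Y$. This contradicts its choice.

\smallskip\noindent
{\bf Step 3.} \emph{A heavy vertex $e$ with $g\ge2$ loops has $g=2$ and no neighbours,
and it accounts for an exceptional component.}

Here $2e\in\Sigma$, since $\pp(2e)=4g-3>2g$. So $\fN(2e)$ is a leaf closure
$W^\nu_\mu$. It has three leaves, so $[\mu,\nu]=\{\mu<\eta<\nu\}$. We have
$W^\eta_\mu=\A^{2g}/\pm1$. By (Q3) and Lemma \ref{cone}, $W^\nu_\eta$ is the closure of
the minimal nilpotent orbit of $\mathfrak{sl}_{2g-2}$, which has a symplectic
resolution. By (W4) the convolution space for $\nu$ is thus smooth over the leaf
$\eta$. If $g\ge3$, then $W^\nu_\mu$ is factorial and terminal by (Q4), so its crepant
convolution map is an isomorphism. But $W^\nu_\mu$ is singular along $\eta$. Hence
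$g=2$.

Now $W^\nu_\mu$ has a symplectic resolution by (Q4), while $W^\eta_\mu=\A^4/\pm1$ has
none. By \ref{bc}, $\eta-\mu=\al_\sh+\al_\lo$, where $\al_\sh$ is short, $\al_\lo$ is
long, and they are joined by a bond of multiplicity $r\ge2$. So
$$\eta_\lo=\mu_\lo+1,\qquad \eta_\sh=\mu_\sh+2-r .$$
Since $W^\nu_\eta$ is Kleinian of type $A_1$, we have $\nu=\eta+\al_i$ with $\eta_i=0$.
In particular $i\ne\lo$. The interval $[\mu,\nu]$ is a chain, so $\nu-\mu$ has
connected support by (W2). By Lemma \ref{short}(b), $\nu-\mu$ is not a short coroot.
This rules out $i\notin\{\sh,\lo\}$, and it rules out $i=\sh$ with $r=3$. So $i=\sh$,
$r=2$ and $\mu_\sh=0$. Also $\mu_\lo=0$, since otherwise $\mu+\al_\sh$ would be a fourth
element of $[\mu,\nu]$. Thus $\nu-\mu=2\al_\sh+\al_\lo$ is exceptional, and $\nu_\lo=0$.

Suppose that $e$ has a neighbour $f$. They are joined by a single arrow, since
otherwise $e+f\in\Sigma$, against Step 1. By (Q2), $2e+f\in\Sigma$, so $f$ is not heavy
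by Step 1. Hence $\fN(2e+f)$ is a leaf closure $W^{\nu'}_\mu$. It has dimension $8$, its
four leaves form a chain, and it has a symplectic resolution by (Q4). So
$\nu'=\nu+\al_i$, and $\nu'-\mu$ has connected support. Since $\nu_\lo=0$, the vertex $i$
is not adjacent to $\lo$. Two cases remain.
\begin{itemize}
\item $i\ne\lo$ is adjacent to $\sh$. Then $\nu'-\mu=\al_i+2\al_\sh+\al_\lo$ is a short
coroot, against Lemma \ref{short}(b).
\item $i=\lo$. Then on $\{\sh,\lo\}$ we have $\nu'=2\om_\lo$ and $\mu=0$. Since $0$ is a
non-extremal weight of $V_{\om_\lo}$, this contradicts (W4).
\end{itemize}

So $e$ has no neighbours, and $\fN(\bv)=\fN(2e)\times\fN(\bv-2e)$. The second factor is
a leaf closure $W^{\la'}_\mu$. By (W3) the supports of $\nu-\mu$ and $\la'-\mu$ are
disjoint, and then $\la-\mu=(\nu-\mu)+(\la'-\mu)$ by dimension. The supports are not
adjacent, because $\la'$ is dominant and $\mu_\sh=\mu_\lo=0$. So $\{\sh,\lo\}$ is an
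exceptional component.

Passing to $\la'$ and $\bv-2e$ and repeating, we may assume from now on that every
heavy vertex has exactly one loop.

\smallskip\noindent
{\bf Step 4.} \emph{If $\be\in\Sigma$ is divisible and $\be\le\bv$, then $\be=2\be'$ with
$\pp(\be')=2$.}

Write $\be=N\be'$ with $N\ge2$ and $\be'$ indivisible. The inequality
$1+N^2(\pp(\be')-1)=\pp(\be)>N\pp(\be')$ gives $\pp(\be')\ge2$. Let $\pp^\circ$ be the
function $\pp$ for the quiver with its loops removed. Then $\pp^\circ(\delta)\le0$ for
all $0\ne\delta\le\be'$. Indeed, a minimal counterexample would be the dimension of a
simple representation with zero loops, by (Q1), and this contradicts Step 2.

In particular the support of $\be'$, without its loops, is a tree. Each of its
vertices with a loop is heavy, and $\be'$ equals $1$ there. If there are $h$ such
vertices, then $2\le\pp(\be')=\pp^\circ(\be')+h\le h$. Hence $N=2$, and it suffices to
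show $h\le2$.

Suppose two heavy vertices $e,f$ of the tree are joined by a path which has inner
vertices, none of them heavy. Consider the local quiver of type
$(1,e;1,e;1,f;1,f;\dots)$. The path, with both ends doubled, is an extended Dynkin
diagram of type $D$ in it, apart from loops at the four ends. The local dimension
vector dominates its minimal imaginary root. By Lemma \ref{cone} the variety $\fN$
of the local quiver is a slice $W^\la_\eta$. By \eqref{sum} it has a Kleinian surface
of type $D_l$, $l\ge4$, as a leaf closure. This contradicts (W1).

So the heavy vertices span a subtree. If $h\ge3$, it contains a path $e_1,e_2,e_3$.
Then $e_1+2e_2+e_3\in\Sigma$ by (Q2), against Step 1. Hence $h\le2$.

\smallskip
By \eqref{sum} and Steps 1, 2 and 4, every leaf closure in $\fM(\bv)$ is now a product
of copies of $S^2\A^2$ and of varieties $\fM(\be)$ that have symplectic resolutions by
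(Q4). So condition (b) holds, and (c) follows by \ref{bc}. Exceptional components
arose only in Step 3, which requires loops.
\end{proof}

\subsection{Dynkin quivers and nilpotent orbits}
We prove Theorem \ref{class}(3). By (W2), a product of type $A$ slices is a single
slice for some $GL_m$: separate the diagrams by vertices at which $\mu$ is large. By
\cite{MV} it is then a slice in a nilpotent orbit closure of some $\gl_N$. Such
closures are quiver varieties of type $A$ \cite{MV}. So it remains to show that a
singularity of finite Dynkin type forces all components to have type $A$.

\subsubsection{Dynkin cones}\label{dyn}
Call $\fM(1,v)$ a \emph{Dynkin cone} if the quiver is a union of finite Dynkin diagrams
with a framing $d$, and $(1,v)\in\Sigma$. For such a quiver, $(1,v)\in\Sigma$ means that
the weight $\chi=d-Cv$ is dominant, where $C$ is the Cartan matrix \cite[\S10]{N}. All
types have the form $(1,(1,v');\dots)$. So the leaves are indexed, in reverse order, by
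the dominant weights between $\chi$ and $d$, and normal leaf closures are Dynkin cones
by \eqref{sum}.

Every singularity of a framed quiver variety of finite Dynkin type is equivalent to a
Dynkin cone. Indeed, the stable summands that avoid $\infty$ have positive roots as
dimensions, with pairwise products $\le0$. These roots are linearly independent and form
a finite Dynkin diagram. So the local quiver is framed Dynkin, apart from loops at
$\infty$, which only give a smooth factor. Now apply \eqref{sum} to the open leaf.

\subsubsection{Reduction to one slice}
Suppose that $W^\la_\mu$ is a Dynkin cone. All components are admissible by part (1).
Suppose that one has a trivalent vertex $o$. Apply Lemma \ref{short}(a) to the sum of
$\al_o$ and its three neighbours. We get a coroot $\ga$ and a leaf closure $W^\nu_\mu$
with $\nu=\mu+\ga$, again a Dynkin cone. It has a symplectic resolution, so all nonzero
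coefficients of $\ga$ equal $1$ by Lemma \ref{short}(b).

Replace $G$ by the adjoint group of the support of $\ga$. Let $\la'$ be the sum of the
fundamental coweights at the three ends. Then $\ga=\la'-\om_o$, and $\nu-\la'=\mu-\om_o$
is dominant. Let $Y$ be the preimage of $W^\nu_\mu$ in the convolution
$\overline{\GG^{\la'}}*\overline{\GG^{\nu-\la'}}$. It is normal, and a convolution
resolution of $W^\nu_\mu$ factors through it. At the point $(z^{\om_o},z^\mu)$ its
singularity is equivalent to $W^{\la'}_{\om_o}$.

By \cite[Theorems 1.1, 1.2, Corollary 1.3]{BCS}, each projective crepant resolution of a
Dynkin cone is the quiver variety of a GIT chamber, and its nef cone is the closure of
that chamber. An ample bundle on $Y$ therefore pulls back to the bundle of some $\theta$
in the closed chamber. Since $Y$ and $\fM^0_\theta(1,v)$ are normal, they are isomorphic.
By \ref{dyn} and Lemma \ref{cone}, $W^{\la'}_{\om_o}$ is a Dynkin cone.

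\subsubsection{The contradiction}
For a set $J$ of vertices, $\om_o+\sum_{j\in J}\al_j$ is dominant exactly when $J$ is
empty, is one of the three legs without $o$, or is the whole diagram. So
$W^{\la'}_{\om_o}$ has five leaves. The three middle ones are pairwise incomparable and
have codimension at least $6$.

Now read this in the Dynkin cone, writing $\rho_i$ for the simple roots of its diagram.
If one dominant weight covers another in a simply laced system, the difference is a
positive root. Moreover, either this root is simple, or the smaller weight vanishes on
its support \cite[Theorem 2.8]{St}. For a root $\rho$, the leaf $\chi+\rho$ has
codimension $2(\chi,\rho)+2$. So the three middle leaves are $\chi+\rho_{i_s}$, with
distinct $i_1,i_2,i_3$ and $(\chi,\rho_{i_s})\ge2$.

The weight $d$ covers $\chi+\rho_{i_1}$, and their difference contains both $\rho_{i_2}$
and $\rho_{i_3}$. It is not simple, so $(\chi+\rho_{i_1},\rho_{i_2})=0$. But this number
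is at least $2-1$. This proves Theorem \ref{class}. \qed

\section{Application to representation theory}\label{appl}

In \cite{MV} the type $A$ isomorphism yields skew $(GL_m,GL_n)$ duality, which turns a
tensor product multiplicity into a weight multiplicity. That weight space is a root
space of the Kac--Moody algebra $\mathfrak g(\sQ)$ of the quiver in \ref{dataA}. In this
form the statement extends to types $D$ and $E$.

\subsection{Corollary}
{\it For admissible $\Gamma$, with $\sQ$ and $\bv$ as in Section \ref{form},
$$\dim\operatorname{Hom}_{\check G}\big(V_\mu,\,V_{\om_{a_1}}\otimes\dots\otimes
V_{\om_{a_n}}\big)=\dim\mathfrak g(\sQ)_\bv .$$}

\begin{proof}
By the geometric Satake correspondence \cite{MVi}, the left side is the dimension of the
middle cohomology of the smooth variety $\tWW_0$, which retracts onto the convolution
fibre over $z^\mu$. By Theorem \ref{iso}, $\tWW_0\cong\fM^0_\theta(\bv)$ with $\theta$
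generic. For indivisible $\bv$, the middle Betti number of this variety is
$\dim\mathfrak g(\sQ)_\bv$ \cite{CBV}.
\end{proof}

For instance, the adjoint representation of $\mathfrak{so}_8$ occurs twice in the product
of the three eight-dimensional representations, and the root $(1,1,1)$ of the doubled
triangle has multiplicity two.

\end{document}
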